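# The First Fundamental Theorem of Coinvariant Theory for the Quantum General Linear Supergroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the coinvariants of $\mathcal O_q(GL_{r|s})$, coacting on a pair of quantum supermatrix algebras, are generated by the entries of the product matrix. For $rs\ne0$, this holds for matrices of all sizes exactly when the quantum characteristic exceeds $r+s$. The base field is arbitrary, and $q$ may be any nonzero scalar with $q^2\neq-1$. The case $q=1$ answers a question of Coulembier, Etingof, Kleshchev and Ostrik. Below the bound, even the dimension of a space of coinvariants can differ from its value in characteristic zero.

## Introduction

The polynomial functions of a pair of matrices $(A,B)$ which are unchanged by the substitutions $(A,B)\mapsto(Ag^{-1},gB)$ are generated by the entries of $AB$. De Concini and Procesi [4] proved this in every characteristic, and Goodearl, Lenagan and Rigal [8] proved the quantum analogue for every field $K$ and every nonzero $q\in K$. For the general linear supergroup, the statement can fail in small characteristic.

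Our main result, Theorem 5.1, extends the theorem of [8] to supergroups in the largest possible range. We record the parities of the rows or columns of a matrix by a word in the letters $0,1$. Three words $\mathbf m,w,\mathbf n$ give an algebra morphism
$$\theta_q^*:\mathcal O_q(M_{\mathbf m,\mathbf n})\to\mathcal O_q(M_{\mathbf m,w})\otimes\mathcal O_q(M_{w,\mathbf n}),\qquad X_{ij}\mapsto\sum_kY_{ik}\otimes Z_{kj}.$$
If $w$ has $r$ zeros and $s$ ones, the quantum supergroup $\mathcal O_q(GL_w)$, of type $r|s$, coacts on the target. Let $e$ be the least positive integer with $1+q^2+\dots+q^{2(e-1)}=0$, or $\infty$ if there is none. We prove that
$$\bigl(\mathcal O_q(M_{\mathbf m,w})\otimes\mathcal O_q(M_{w,\mathbf n})\bigr)^{\operatorname{co}\mathcal O_q(GL_w)}=\operatorname{Im}\theta_q^*\quad\text{for all }\mathbf m,\mathbf n\tag{$*$}$$
whenever $e>r+s$. Theorem 6.1 shows that $(*)$ is false if $rs\ne0$ and $e\le r+s$.

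**The known cases.** The purely even case is used in our proof.

**Theorem 0.1** [8]. *If all three words consist of zeros, the coinvariants equal $\operatorname{Im}\theta_q^*$, for every $K$ and $q$.*

For supergroups, $(*)$ is known in characteristic zero when $e=\infty$. See Berele and Regev [2] for tensor space at $q=1$, and Hai [10], Lehrer, Zhang and Zhang [13] and Zhang [21] for quantum versions. The closest work outside the semisimple case is the following.

**Theorem 0.2** [3]. *Let $K$ have characteristic $p>2$, and let $rs\ne0$. If $KS_d\to\operatorname{End}_{GL(r|s)}\bigl((K^{r|s})^{\otimes d}\bigr)$ is surjective for all $d$, then $p>r+s$. It is surjective for all $d$ when $r=s=1$.*

It is left open in [3] whether $p>r+s$ is sufficient. Theorem 5.1 shows that it is. It is also proposed in [3] that, for smaller $p$, one should try to show that the dimension of this endomorphism algebra is independent of $p$. Proposition 6.2 shows that it is not. We do not find generators for the coinvariants when $e\le r+s$, and we do not treat the relations among the generators.

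**The plan of the proof.** We induct on $\min(r,s)$, so it suffices to treat a coinvariant which vanishes on passing to $GL_{r-1|s-1}$. We show that such a coinvariant is a transfer from the even subgroup $GL_r\times GL_s$ (Section 4), and that every transfer lies in $\operatorname{Im}\theta_q^*$ (Section 2). The first step rests on a vanishing theorem for the cohomology of a Borel subgroup (Section 3).

The vanishing theorem uses the homology of an odd root operator, a tool due to Duflo and Serganova [6]. For finite $e$ this homology has extra classes, as observed in positive characteristic in [22]. The inequality $e>r+s$ is what keeps these classes in harmless degrees.

Throughout, $K$ is any field and $q^2\ne-1$; when $q^2=-1$, the $R$-matrix below cannot distinguish the two parities. In Sections 2–4 we assume $r+s<e<\infty$. A complex is *built from* a collection of complexes if it can be obtained from them by finitely many extensions and passages to direct summands in the derived category.

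## 1. The general setup

Let $w=w_1\cdots w_N$, so that $N=r+s$, and call $w_i$ the parity of the index $i$. Put $q_0=q$ and $q_1=-q^{-1}$. On the space $V=V_w$ with basis $v_1,\dots,v_N$, define $R=R_w$ by $R(v_i\otimes v_i)=q_{w_i}v_i\otimes v_i$ and, for $i<j$,
$$R(v_j\otimes v_i)=v_i\otimes v_j,\qquad R(v_i\otimes v_j)=v_j\otimes v_i+(q-q^{-1})v_i\otimes v_j.$$
This makes $V^{\otimes d}$ a module over the Hecke algebra $\mathcal H_d$, whose generators $R_k$ satisfy $(R_k-q_0)(R_k-q_1)=0$. Each weight space is self-dual and is induced from a character of a parabolic subalgebra.

The algebra $\mathcal O_q(M_{w,w'})$ has generators $X_{ij}$ and relations $R_wX_1X_2=X_1X_2R_{w'}$. It has the usual basis of ordered monomials, in which entries of mixed parity are not repeated [15]. Let $\mathcal O_q(GL_w)$ be the Hopf envelope of $\mathcal O_q(M_{w,w})$; it is coquasitriangular. As in [8], it coacts by
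$$a\otimes b\mapsto\sum S(a_1)b_{-1}\otimes a_0\otimes b_0.$$
The customary super signs can be restored by a bicharacter twist. By Lemma 1.1, this does not affect $(*)$.

We write $G=G_w$, and call right comodules over $\mathcal O(G)=\mathcal O_q(GL_w)$ *$G$-modules*. The vector $v_i$ has weight $\delta_i$. For $\epsilon\in\{0,1\}$, let $S^k_\epsilon(V)$ be the largest quotient, and $\Gamma^k_\epsilon(V)$ the largest submodule, of $V^{\otimes k}$ on which every $R_i$ acts as $q_\epsilon$. Thus $S_\epsilon(V)$ has polynomial variables of parity $\epsilon$ and exterior variables of the other parity. We put $S^k_\epsilon(V^*)=\Gamma^k_\epsilon(V)^*$. A module is *admissible* if it is a finite direct sum of tensor products of modules $S^k_\epsilon(V)$ and $S^k_\epsilon(V^*)$.

From now on, $\Sigma$ denotes a tensor product of modules $S^k_\epsilon(V)$, and $\Gamma$ a tensor product of modules $\Gamma^k_\epsilon(V)$, both of total degree $d$.

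**Lemma 1.1.** *The statement $(*)$ holds if and only if, for all $\Gamma$ and $\Sigma$, every $G$-map $\Gamma\to\Sigma$ is a composite $\Gamma\subseteq V^{\otimes d}\xrightarrow{h}V^{\otimes d}\to\Sigma$ with $h\in\mathcal H_d$.*

*Proof.* In degree $d$, the algebra $\mathcal O_q(M_{\mathbf m,w})$ is $(V_{\mathbf m}^{\otimes d})^*\otimes_{\mathcal H_d}V^{\otimes d}$, a direct sum of modules $\Sigma$. Similarly, $\mathcal O_q(M_{w,\mathbf n})$ in degree $d$ is the linear dual of $\operatorname{Hom}_{\mathcal H_d}(V_{\mathbf n}^{\otimes d},V^{\otimes d})$, a direct sum of modules $\Gamma$.

The coinvariants form the cotensor product of the two algebras, which is $\bigoplus\operatorname{Hom}_G(\Gamma,\Sigma)$. The images of monomials under $\theta_q^*$ span exactly the stated composites. $\square$

**Remark 1.2.** (i) Cutting $w$ into consecutive blocks defines an upper parabolic $P$, by killing the Hopf ideal generated by the entries below the diagonal blocks. Its Levi subgroup $L$ is the product of the groups of the blocks.

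The map $\mathcal O(P)\to\mathcal O(L)$ has a Hopf section. Hence $\mathcal O(P)$ is a biproduct of $\mathcal O(L)$ with a coalgebra $\mathcal O(U)$ in the category of $L$-modules, and $P$-modules are the $\mathcal O(U)$-comodules in that category. Write $\mathcal U$ for the graded dual algebra, and $JY$ for the reduced cobar complex, with terms $Y\otimes\mathcal O(U)_+^{\otimes k}$. Then $R\Gamma(P,Y)=R\Gamma(L,JY)$.

(ii) For two blocks $w',w''$, we have $\mathcal O(U)\cong\mathcal O_q(M_{w',w''})$, with primitive generators $V_{w'}^*\otimes V_{w''}$. Indeed, the braiding is $-1$ on the defining relations, so this algebra is a braided Hopf algebra, and its biproduct with $\mathcal O(L)$ has the universal property of $\mathcal O(P)$. For more blocks, $\mathcal U$ is an iterated smash product of the algebras for two blocks.

(iii) Suppose $w''$ is one letter $\epsilon$, and write $\ell=V_{w''}$. Then $\mathcal O(U)=\bigoplus_kS^k_\epsilon(V_{w'}^*)\otimes\ell^k$. The algebra $\mathcal U$ is a tensor product of one-variable algebras, twisted by scalars. Indices of parity $\epsilon$ give quantum divided power algebras, and the others give exterior algebras.

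(iv) Put $\omega_P=\sum(-1)^{w_k+w_l}(\delta_k-\delta_l)$, summed over $k<l$ in different blocks.

**Remark 1.3.** Call $w$ *standard* if it is $0^r1^s$ or $1^s0^r$. In that case, let $P^\pm$ be the two parabolics with Levi subgroup $G_0=GL_r\times GL_s$. The following facts are in [9, 14].

(i) There is a one-dimensional module $\mathrm{Ber}$ of weight $\sum(-1)^{w_i}\delta_i$.

(ii) There is a Gauss decomposition $\mathcal O(G)\cong\mathcal O(P^-)\,\square_{G_0}\,\mathcal O(P^+)$, and likewise with the factors exchanged.

(iii) The map $\mathcal O_q(M_{w,w})\to\mathcal O(G)$ is injective. Hence $\operatorname{End}_G(V^{\otimes d})$ is the bicommutant of $\mathcal H_d$.

Those papers restrict $K$ and $q$, so we recall why no restriction is needed. The Koszul complex $S_1(V)\otimes S_0(V^*)$ is, after rescaling its basis, a tensor product of one-variable complexes. Its cohomology is therefore one-dimensional, which gives (i).

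The resulting grouplike element is a product of two commuting quantum determinants: that of one diagonal block of the matrix of generators, and that of the other diagonal block of its inverse. So these blocks are invertible, and the matrix has a block Gauss decomposition. The entries of its factors generate $\mathcal O(G)$ and satisfy the relations of the right side of (ii), which proves (ii). For (iii), filter that side by the number of off-diagonal entries. The ordered monomials then have independent leading terms.

**Lemma 1.4.** *Let $\tilde w$ be obtained by reversing a segment of $w$. There is a coalgebra isomorphism $\mathcal O(G_w)\cong\mathcal O(G_{\tilde w})$ giving a monoidal equivalence which preserves $V$ and $R$. It is compatible with each parabolic having the segment inside one block. It is also compatible with each Levi subgroup whose blocks contain, lie in, or miss the segment.*

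*Proof.* Pull back to $\mathcal O(G_w)$ either the universal $r$-form of the group of the segment, or its inverse transpose. This is a 2-cocycle. Twisting by it conjugates $R$ by the flip on the tensor square of the segment, and leaves the rest of $R$ unchanged. So the twist is $\mathcal O(G_{\tilde w})$.

The cocycle factors through each quotient having the segment inside one block. The algebra of the segment itself is replaced by its opposite, which has the same ideals. $\square$

In particular, $(*)$ depends only on $r$ and $s$. Also, $\mathrm{Ber}$ exists for every $w$, the weight $\omega_P$ is a character of $L$, and the weights of a $G$-module are stable under permutations preserving parity.

## 2. The even subgroup

**Remark 2.1.** We use the following facts about the quantum group $GL_a$, with parameter $q_0$ or $q_1$, and natural module $A$; see [1, 5].

(i) For the parabolic cutting off the first index, with character $\ell$, the complex $R\operatorname{Ind}(\ell^{-k})$ is:

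- the $k$-th symmetric power of $A^*$, if $k\ge0$;
- zero, if $-a<k<0$;
- $\det A\otimes D^tA\,[1-a]$, if $k=-a-t$ with $t\ge0$, where $D^t$ denotes divided powers.

Dually, for the parabolic $P$ cutting off the last index, $R\operatorname{Ind}(\omega_P\otimes\ell^k)$ is $K[1-a]$, zero, or $\det A$, according as $k=0$, $0<k<a$, or $k=a$.

(ii) Modules with a good filtration are closed under tensor products and have no higher cohomology. In particular, this applies to admissible modules restricted to $G_0$.

(iii) The strong linkage principle holds for the cohomology of all line bundles. We need two consequences.

First, let $P$ be as in (i), and let $W$ be a module for its Levi subgroup. Then $R^k\operatorname{Ind}(W\otimes\omega_P)$ vanishes for $k\geq a$, and its weights lie in the convex hull of the permutations of the weights of $W$. To see this, write it as induced from the Borel subgroup, and use $(\eta+\rho)^+-\rho\le\eta^+$, where $+$ denotes the dominant conjugate.

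Second, the alcove length
$$\operatorname{len}(\lambda)=\sum_{k<l}\left\lfloor\frac{\lambda_k-\lambda_l+l-k-1}{e}\right\rfloor$$
of a dominant weight strictly decreases along strong linkage [12, II.6.6]. Let $X$ have a good filtration. Induction using $0\to L(\lambda)\to\nabla(\lambda)\to\nabla(\lambda)/L(\lambda)\to0$ gives $H^k(GL_a,X\otimes L(\lambda))=0$ for $k>\operatorname{len}(\lambda)$. This argument is that of Friedlander and Parshall [7]; see also [17].

**Lemma 2.2.** *If $1\le a\le e$, then $\operatorname{len}(\lambda)\le\frac{a-1}{e}\sum_k|\lambda_k|$.*

*Proof.* Put $t_k=\max(\lambda_k,0)$ and $t'_l=\max(-\lambda_{a+1-l},0)$. Then
$$\operatorname{len}(\lambda)\le\sum_{k+l\le a}\chi_{kl},\qquad\chi_{kl}=\lfloor(t_k+t'_l+a-k-l)/e\rfloor.$$
We bound this sum by $\frac{a-1}e(\sum t_k+\sum t'_l)$. Lowering a variable by $e$ lowers the sum by at most $a-1$. So we may assume that all variables are less than $e$, and then $\chi_{kl}\le2$.

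For $k,l<a$, write $t_k=y_k+n_k$, where $y_k$ is the point of $[0,e-a]$ nearest to $t_k-k$. Write $t'_l=y'_l+n'_l$ in the same way. Then $0\le n_k,n'_l<a$. Let $\phi(n,l)$ be $a$, $a-n$ or $0$ according as $l<n$, $l=n$ or $l>n$. Since $\sum_{l\ge1}\phi(n,l)=(a-1)n$, it suffices to prove
$$e\chi_{kl}\le y_k+y'_l+\phi(n_k,l)+\phi(n'_l,k).$$

If $\chi_{kl}=1$, then $(t_k-k)+(t'_l-l)\ge e-a$. This gives $y_k+y'_l\ge e-a$ and $n_k+n'_l\ge k+l$. So either $n_k>l$, or $n'_l>k$, or $(n_k,n'_l)=(l,k)$. In each case the two values of $\phi$ add up to at least $a$.

If $\chi_{kl}=2$, both variables exceed $e-a+k+l$. Then $y_k=y'_l=e-a$, and both values of $\phi$ equal $a$. $\square$

The next result shows that it is enough to express coinvariants as transfers from $G_0$.

**Proposition 2.3.** *Let $w=0^r1^s$ with $r\ge s$.*

(a) *Every $G_0$-map $\Gamma\to\Sigma$ is induced by a $G_0$-endomorphism of $V^{\otimes d}$.*

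(b) *Let $\tau:X^{G_0}\to X^G$ be a natural transformation on admissible modules. For $X=\Sigma\otimes\Gamma^*$, every map in the image of $\tau$ comes from $\mathcal H_d$.*

*Proof.* (a) For $GL_r$ or $GL_s$, the map from a tensor power onto a symmetric power has a kernel with a good filtration. The map onto an exterior power splits or has zero target, since $r,s<e$. It follows that the kernel of $V^{\otimes d}\otimes(V^{\otimes d})^*\to\Sigma\otimes\Gamma^*$ has a good filtration over $G_0$. Now apply Remark 2.1(ii).

(b) We may assume $r\ge1$ and, by (a), that $\Gamma=\Sigma=V^{\otimes d}$. Let $\pi$ be the projection of $V$ onto its even part, and put $\pi_k=\pi^{\otimes k}\otimes1$.

By Theorem 0.1, $\operatorname{End}_{G_0}(V^{\otimes d})$ is generated as an $\mathcal H_d$-bimodule by the operators $\pi^{\otimes k}\otimes(1-\pi)^{\otimes(d-k)}$. The identity
$$R(1\otimes\pi)R=\pi\otimes1+(q-q^{-1})R(\pi\otimes\pi)$$
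moves factors $\pi$ to the left, so the $\pi_k$ also generate. By naturality, $\tau$ commutes with the bimodule action and with $\phi\mapsto\phi\otimes1$. It therefore suffices to show, by induction on $k$, that $\tau(\pi^{\otimes k})$ comes from $\mathcal H_k$.

Let $\mathcal I$ be the set of $h\in\mathcal H_k$ such that $\tau(h\pi^{\otimes k})$ comes from $\mathcal H_k$. This is a two-sided ideal. If $k>r$, it contains the antisymmetrizer $\mathbf y$ on $r+1$ strands, which kills $\pi^{\otimes k}$.

If $k>s$, we claim that it contains the idempotent symmetrizer $\mathbf x$ on $s+1$ strands. The image of $\mathbf x$ on $V^{\otimes(s+1)}$ is graded by the number $j$ of even factors, and $1\le j\le s+1$. On the $j$-th component, $\mathbf x\pi_i\mathbf x$ is the scalar $\binom ji/\binom{s+1}i$, with Gaussian binomials in $q^{-2}$. This is a polynomial of degree $i$ in $\binom j1$. By interpolation, $\mathbf x\pi_{s+1}\mathbf x$ is a linear combination of the $\mathbf x\pi_i\mathbf x$ with $i\le s$. Applying this on the last $s+1$ strands, the claim follows from the induction hypothesis.

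Next, a simple module $D$ killed by $\mathbf x$ and $\mathbf y$ (whenever these are defined) is a Specht module $S^\lambda$ with $\lambda\subseteq(s^r)$. Indeed, by induction on $k$, it is a quotient of the module induced from such an $S^\nu$. The Specht factors of that module have all hook lengths at most $r+s<e$, so they are simple and projective [16]. Those which leave the rectangle are not killed by both $\mathbf x$ and $\mathbf y$.

The block of $D$ is thus a matrix algebra, with identity $z$, say. The double centralizer theorem for this matrix algebra and Remark 1.3(iii) show that $z\in\mathcal I$. So $\mathcal H_k/\mathcal I$ has no simple module, and $1\in\mathcal I$. $\square$

## 3. A localisation at an odd root

Suppose that the first two indices $i,j$ of $w$, in either order, have opposite parities. Write $G_{ij}\times G'$ for the corresponding Levi subgroup, and $V_{ij}$ for the span of $v_i,v_j$. Let $E$ be the root operator of weight $\gamma=\delta_i-\delta_j$. It is skew-primitive, and $E^2=0$.

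For a complex $Y$, put $Y^E=Y\otimes K[u^{\pm1}]$, where $u$ has degree $1$ and weight $-\gamma$, and add $Eu$ to the differential. Let $J$ be the composite of the functors of Remark 1.2 which cut off the last $h\le N-2$ letters one at a time. Let $J'$ be the same functor for $G'$.

**Lemma 3.1.** *Let $X$ be admissible. In each weight of the last $h$ indices, $(JX)^E$ is built from complexes*
$$J'X'\otimes(-d_1e\delta_i+d_2e\delta_j+\nu)\otimes K[u^{\pm1}][-k].$$
*Here $X'$ is admissible for $G'$, $d_1,d_2\ge0$ and $k\le2d_1+d_2$. The weight $\nu$ is a sum of at most $d_1e$ weights $\delta_l$, with $l$ among the last $h$ indices and $w_l=w_i$. If $h=0$, then $k\le d_1+d_2$.*

*Proof.* Consider the functor $J_l$ which cuts off one index $l$. Its algebra $\mathcal U$ is a twisted tensor product $\mathcal U_{ij}\otimes\mathcal U'$, where $\mathcal U_{ij}$ contains the variables of rows $i,j$. Filter a complex $Y$ by its total degree in $i,j$. Then $\mathcal U_{ij}$ acts trivially on the quotients. By the Künneth formula, $J_lY$ is built from the complexes
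$$J'_lY\otimes S^{k_1}_{w_l}(V_{ij}^*)\otimes\dots\otimes S^{k_p}_{w_l}(V_{ij}^*)\otimes\Bigl(\sum k_t\Bigr)\delta_l\,[-p],\qquad k_t\ge1.$$
Iterate this, and decompose $X$ into outer tensor products of admissible modules for $G_{ij}$ and $G'$.

It remains to compute the homology of $E$, which is multiplicative on tensor products. For $k\ge1$, the module $S^k_\epsilon(V_{ij}^*)$ has dimension two, and $E$ is nonzero on it unless $\epsilon=w_i$ and $e\mid k$. In that case its weights are $-k\delta_i$ and $-k\delta_i+\gamma$. Similarly, $S^k_\epsilon(V_{ij})$ has homology only if $e\mid k$, with weights $k\delta_j$ and $k\delta_j+\gamma$.

After $u$ is inverted, an extra weight $\gamma$ amounts to raising the degree by one. Hence a factor with $k=de$ contributes degree at most $2\le2d$ if it comes from a cobar complex, and at most $1\le d$ if it comes from $X$. $\square$

**Remark 3.2.** (i) Cut $w$ into a standard *head*, with natural module $V_\circ$, and a *tail* of $h$ letters. Assume that in each terminal segment of the tail the numbers of zeros and ones differ by at most one.

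Let $P$ be the parabolic whose blocks are the head and the single tail letters, and let $J$ cut off the tail. Let $L_0$ be the product of the even subgroup of the head and the torus of the tail. Let $D$ count the pairs $k<l$ of equal parity with $l$ in the tail. For a finite-dimensional $L_0$-module $Z$, put
$$\mathbb H(X,Z)=R\Gamma(L_0,\,Z\otimes\omega_P\otimes JX)[D].$$
By Lemma 1.4, reversing the head does not change this complex.

(ii) Let $I$ be a set of tail indices, of which $n_\epsilon$ have parity $\epsilon$. Let $\mu,\kappa_0,\kappa_1,z\ge0$ be integers, and put $\kappa=\kappa_0+\kappa_1$. Write $\|\eta\|_\epsilon=\sum_{w_k=\epsilon}|\eta_k|$. Suppose that each weight $\eta$ of a finite-dimensional $L_0$-module $W$ satisfies
$$\eta_l\ge0\ \text{ for }l\text{ in the tail},\qquad\|\eta\|_\epsilon\le\mu+n_{1-\epsilon}\quad(\epsilon=0,1).$$
Let $\det_0,\det_1$ be the two determinants of the head, and set
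$$Z=W\otimes{\det}_0^{\kappa_0}\otimes{\det}_1^{\kappa_1}\otimes(V_\circ^*)^{\otimes z}\otimes\Bigl(-\sum_{l\in I}\delta_l\Bigr),$$
$$\vartheta=\frac{\max(N-1,0)}e,\qquad\Phi=\vartheta(\mu+\kappa h)+|I|.$$

**Proposition 3.3.** *Let $X$ be admissible.*

(a) *The complex $\mathbb H(X,Z)$ has no cohomology in degrees greater than $\Phi$. If $I\ne\emptyset$, it has none in degree $\Phi$.*

(b) *There is a natural surjection $X^{G_0}\to H^0\mathbb H(X,K)$, where $G_0$ is transported from a standard word by Lemma 1.4.*

*Proof.* We induct on $h$. For $h=0$, part (a) follows from Remark 2.1(iii) and Lemma 2.2, and (b) is trivial.

Let $j$ be the first tail index, with parity $\epsilon$ and character $\ell$. Put $\bar\epsilon=1-\epsilon$. Let $\iota$ be $1$ if $j\in I$, and $0$ otherwise. Order the head so that $V_\circ=A\oplus C$, where $A$ comes first and has parity $\bar\epsilon$. Put $a=\dim A$ and $b=\dim C$.

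Let $Y$ be the result of cutting off the letters after $j$ from $X$. Only finitely many tail weights matter, so we may treat $Y$ as finite-dimensional. Primes will indicate the data to which the induction hypothesis is applied.

*Step 1: the localisation.* The algebra $\mathcal U$ for $j$ is a twisted tensor product of an exterior algebra $\mathcal U_A$ and a divided power algebra $\mathcal U_C$. The cohomology of $\mathcal U_A$ is computed by the Koszul complex, with terms $Y\otimes S^k_{\bar\epsilon}(A^*)\otimes\ell^k$. The algebra $\mathcal U_C$ acts on this complex through $Y$, after a harmless rescaling on each term. Hence
$$\mathbb H(X,Z)=R\Gamma\Bigl(GL(A)\times P_C\times T,\ Z\otimes\omega_P\otimes Y\otimes\bigoplus_kS^k_{\bar\epsilon}(A^*)\otimes\ell^k\Bigr)[D].$$
Here $P_C\subseteq GL(C\oplus\ell)$ is the parabolic cutting off $j$, and $T$ is the torus of the later indices.

Suppose $a\geq1$. Let $i$ be the first index of $A$, and let $P_A\subseteq GL(A)$ be the parabolic cutting off $i$. Write $A'$ for the span of the other basis vectors of $A$, and $E$ for the generator of $\mathcal U_A$ of weight $\gamma=\delta_i-\delta_j$. Restrict to $P_A$, kill the Koszul variables other than the variable $u$ dual to $E$, and invert $u$. This gives a map
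$$\mathbb H(X,Z)\to\mathbb L:=R\Gamma(P_A\times P_C\times T,\ Z\otimes\omega_P\otimes Y^E)[D].$$

Filter both sides by Koszul degree. Only finitely many degrees contribute, because the total weight on $A$ must be zero. By Remark 2.1(i), the fibre of the map is built from one piece for each $t\ge0$, and the piece with $t=0$ maps into the fibre. By the tensor identity, the piece with index $t$ is
$$\mathbb H'\bigl(X,\ R\operatorname{Ind}_{P_C}^{GL(C\oplus\ell)}(Z\otimes D^tA\otimes\ell^{-t}\otimes\omega_{P_C})\bigr)[b+t],\tag1$$
where $j$ has been moved to the head. If $a=0$, then $\mathbb H(X,Z)$ is the piece with $t=0$, and we put $\mathbb L=0$.

*Step 2: the pieces of the fibre.* Over $P_C$, the module $V_\circ^*$ is quasi-isomorphic to the complex $\ell^{-1}\to(V_\circ\oplus\ell)^*$ in degrees $-1,0$. Also $\det C=\det(C\oplus\ell)\otimes\ell^{-1}$. By Remark 2.1(iii), the complex (1) is therefore built from complexes $\mathbb H'(X,Z')[k]$ such that, for some $t'\ge0$,
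$$k\ge t+t',\qquad\mu'=\mu+t+t'+\kappa+\iota,\qquad\kappa'=\kappa,\qquad I'=I\setminus\{j\}.$$
Since $h'=h-1$, we get
$$\Phi'-k\le\Phi-(1-\vartheta)(t+t'+\iota).\tag2$$

*Step 3: the localised complex.* We show that $\mathbb L$ has cohomology only in degrees less than $\Phi$. Filter its coefficients by their weights at $i$ and $j$. The radicals of $P_A$ and $P_C$ then act trivially on the quotients, so we need their cohomology with trivial coefficients.

A one-variable quantum divided power algebra is a twisted tensor product of $K[y]/(y^e)$ and a divided power algebra on a generator of weight $e$. Its cohomology is thus free over an exterior algebra on one class of weight and degree $1$. It has a basis over that algebra in weights $de$ and corresponding degrees at most $2d$.

Apply the Künneth formula, and filter by powers of the ideal generated by the classes of weight one. The cohomology groups of the two radicals are then filtered by modules
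$$\Lambda^pA'\otimes W_1\otimes\bigl(-(p+de)\delta_i\bigr)\qquad\text{and}\qquad\Lambda^{p'}C^*\otimes W_2\otimes(p'+d'e)\delta_j,$$
in degrees at most $p+2d$ and $p'+2d'$ respectively. The weights of $W_1$ and $W_2$ have norms $de$ and $d'e$.

To apply Lemma 3.1, we move $i,j$ to the front of the word. First reverse the head, making $i$ adjacent to $j$. The degree-one coaction $Y\to Y\otimes V_\circ^*\otimes\ell$ is multiplied by the matrix of the cocycle. That matrix is triangular on $V_\circ^*$, and the two cocycles in Lemma 1.4 give opposite triangularities. So, for one of them, $E$ becomes the simple root operator for $i,j$, up to a torus factor which is trivial on the other indices. Now reverse the segment ending at $j$. Neither operation changes $Y^E$ as a complex over $GL(A')\times GL(C)$ and the torus.

Let $F$ and $F'$ count the indices after $j$ of parities $\epsilon$ and $\bar\epsilon$. Then $h-1=F+F'\le2F+1$. For the word with $i,j$ deleted and head $A'\oplus C$, we have $D=D'+F+F'+b$ and
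$$\omega_P=\omega_{P'}+(F'-F)\gamma+\det C-\det A'-\delta_i+(a-b)\delta_j.$$
The factor $\Lambda^pA'\otimes(\det A')^{-1}\otimes\Lambda^{p'}C^*$ is a summand of a tensor power of $(A'\oplus C)^*$, since $a,b<e$. The factor $\det C$ raises $\kappa$ by one.

It follows that $\mathbb L$ is built from complexes $\mathbb H'(X',Z')[-\Delta]$, with $\kappa'=\kappa+1$ and $I'=I\setminus\{j\}$. Here $W'$ is the tensor product of a weight space of $W$ for the indices $i,j$ with $W_1$, $W_2$ and $\nu$. Absorb $d,d'$ into the integers $d_1,d_2$ of Lemma 3.1. If $k$ is the exponent of $u$, then
$$\Delta\le k+p+p'+2d_1+2d_2-(F+F'+b).$$

The weights of $Z$ at $i,j$ satisfy $\lambda_i\le\eta_i+\kappa$ and $\lambda_j=\eta_j-\iota$. The total weights at $i$ and $j$ must vanish, so
$$k=\lambda_i+F'-F-1-p-d_1e=-\lambda_j+F'-F+b-a-p'-d_2e.$$
Put $g=\eta_j+(a-1-p)+d_2e$, which is at least $d_2e$. Since $p'\le b$, we obtain
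$$\Delta\le\iota-g-1-2F+2d_1+2d_2,\qquad d_1e\le\eta_i+\kappa+g-\iota.$$
Hence the conditions of Remark 3.2(ii) hold for $W'$ with $\mu'=\mu+\kappa+g$. Moreover, $d_1e\le\mu'+n'_\epsilon\le\mu'+F$.

If $N\ge3$, then $\vartheta'=\vartheta-2/e$, and these inequalities give
$$\Phi'+\Delta\le\Phi-g\Bigl(1-\vartheta-\frac2e\Bigr)+\vartheta(h-1)+\frac{2F}e-(2F+1).$$
Since $\vartheta+2/e=(N+1)/e\le1$ and $h-1\le2F+1$, the right side is less than $\Phi$.

If $N=2$, then $\vartheta'=\vartheta-1/e$. In this case $2d_1$ may be replaced by $d_1$, by the last sentence of Lemma 3.1, and the same estimate follows.

*Step 4.* Part (a) follows from (2), Step 3 and the induction hypothesis. For $Z=K$, the complex $\mathbb L$ and the pieces with $t>0$ have cohomology only in negative degrees. The piece with $t=0$ is $\mathbb H'(X,K)$. So the natural map $H^0\mathbb H'(X,K)\to H^0\mathbb H(X,K)$ is onto, which proves (b). $\square$

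## 4. Splitting off copies of $GL_{1|1}$

**Lemma 4.1.** *Let $P$ cut off the last index, with character $\ell$. Suppose that $c$ indices have its parity and $c'$ do not. Put $\beta=\mathrm{Ber}^{(-1)^{w_N}}$.*

(a) *If $c>c'$, then $R\operatorname{Ind}_P^G(\omega_P)=K[1-c]$. The same holds with the first index in place of the last.*

(b) *If $c=c'\ge2$, the cohomology of $R\operatorname{Ind}_P^G(\omega_P)$ is $\beta$ in degree $0$ and $K$ in degree $c-1$.*

(c) *If $c=c'+1$, then $R\operatorname{Ind}_P^G(\omega_P\otimes\ell)=\beta$.*

*Proof.* We may assume that $w$ is standard. By the Gauss decompositions of $G$ and $P$, the functor $\operatorname{Ind}_P^G$, restricted to $P^-$, is induction from $P\cap P^-$. That functor is an exact induction along the $c'$ missing odd roots, followed by induction from a parabolic $P_0$ to $GL_c$. So, over $G_0$, the complex $R\operatorname{Ind}_P^G(\omega_P\otimes\ell^t)$ is built from one copy of each of
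$$\Lambda^k(K^{c'})^*\otimes R\operatorname{Ind}_{P_0}^{GL_c}(\omega_{P_0}\otimes\ell^{k+t}),\qquad0\le k\le c'.$$
Apply Remark 2.1(i), noting that a one-dimensional module is determined by its weight. The argument for the first index is symmetric. $\square$

**Remark 4.2.** (i) Let $B^\pm$ be the Borel subgroups of $G_{01}$, and put $\gamma=\delta_1-\delta_2$. A module induced from a character of $B^+$ or $B^-$ has dimension two; call it a *Kac module*. For $k\ge1$, the modules $S^k_\epsilon(V)$ and $S^k_\epsilon(V^*)$ are Kac modules, since a root operator acts nontrivially on each.

(ii) Splice the exact sequences
$$0\to K\to\operatorname{Ind}_{B^-}(0)\to\mathrm{Ber}^{-1}\to0,\qquad0\to\mathrm{Ber}^{-1}\to\operatorname{Ind}_{B^+}(-\gamma)\to K\to0.$$
This gives a morphism $x:K\to K[2]$. Its fibre $\mathbb K$ is the complex $\operatorname{Ind}_{B^-}(0)\to\operatorname{Ind}_{B^+}(-\gamma)$ in degrees $-1,0$.

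(iii) The class $x$ restricts to zero on both Borel subgroups. By the tensor identity, it acts as zero on Kac modules. The complexes on which $x$ acts nilpotently are closed under extensions, summands, and tensoring with any complex.

For the rest of this section, $w=0^{r-s}(01)^s$ with $s\ge1$. Let $Q$ be the parabolic with Levi subgroup $L=GL_{r-s}\times(G_{01})^s$. Number its two-letter blocks $1,\dots,s$, with classes $x_i$ and fibres $\mathbb K_i$. Put $\mathbb K_*=\bigotimes_i\mathbb K_i$ and $D=s(r-1)$.

The next lemma supplies the transfer. For related splitting and cohomology results in characteristic zero, see [18, 19].

**Lemma 4.3.** *The module $K$ is a direct summand of $R\operatorname{Ind}_Q^G(\omega_Q)[D]$.*

*Proof.* The character $\omega_Q$ extends to the parabolic with blocks $0^{r-s}$ and $(01)^s$. Induce it from there to $G$. Passing to the Borel subgroup of $GL_{r-s}$ and using Lemma 4.1(a) repeatedly, we get $K[-s(r-s)]$.

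By transitivity, it remains to prove the following. Let $G=G_{(01)^n}$ with $2\le n\le s$, and let $Q_1$ cut off the last two letters. Then $K$ is a summand of $\mathbb R[2n-2]$, where $\mathbb R=R\operatorname{Ind}_{Q_1}^GK$.

The fibre $\mathbb F$ of $x:\mathbb R\to\mathbb R[2]$ is induced from $\mathbb K$. We induce each term of $\mathbb K$ in two one-letter steps.

- By Lemma 4.1(a),(b), the term $\operatorname{Ind}_{B^+}(-\gamma)$ contributes $K$ in degree $2n-2$ and a nontrivial character in degree $n-1$.
- Reverse the last block and use Lemma 4.1(c),(b). The term $\operatorname{Ind}_{B^-}(0)[1]$ then contributes $K$ in degree $-1$ and a nontrivial character in degree $n-2$.

We claim that $x$ is locally nilpotent on $H^*\mathbb R=H^*(Q_1,\mathcal O(G))$. The partition $(n^n)$ has all hook lengths less than $e$. Let $Z$ be the image on $V^{\otimes n^2}$ of a primitive idempotent for this partition. It has the same character as in characteristic zero. By [2], $Z$ is nonzero and all its weights involve the last block. So $x$ acts nilpotently on $Z$ over the Levi subgroup.

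As $\mathcal O(G)$ is injective, the inclusion of a finite-dimensional submodule $Y$ factors through $Y\otimes Z\otimes Z^*$. The relevant part of the cobar complex of the latter module is bounded, so $x$ is nilpotent on its $Q_1$-cohomology. This proves the claim.

The long exact sequence of $\mathbb F$ shows that $x$ is injective on $H^k\mathbb R$ for $k>2n-2$. These groups therefore vanish, and $H^{2n-2}\mathbb R$ is a subquotient of $K$. Also, $\mathbb F$ has no trivial composition factor in degrees $0,\dots,2n-3$. Hence $x^{n-1}\cdot1\ne0$, where $1\in H^0\mathbb R$. So the composite $K\to\mathbb R[2n-2]\to H^{2n-2}\mathbb R$ is an isomorphism. $\square$

Fix such a splitting. It gives a class $\zeta\in H^D(Q,\omega_Q)$ and natural maps
$$\operatorname{tr}:H^D(Q,X\otimes\omega_Q)\to X^G,\qquad\operatorname{tr}(\zeta f)=f\quad\text{for }f\in X^G.$$

**Lemma 4.4.** *For admissible $X$, we have $H^k(Q,X\otimes\omega_Q\otimes\mathbb K_*)=0$ when $k>D$. There is a natural surjection $X^{G_0}\to H^D(Q,X\otimes\omega_Q\otimes\mathbb K_*)$.*

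*Proof.* The complex $\mathbb K_*$ has one summand in degree $-n$ for each set of $n$ blocks in which $B^-$ is chosen. Reverse those blocks, and take $0^{r-s}$ as the head. After shifting by $D$, the summand contributes $\mathbb H(X,Z)[n]$. Here $Z$ is the character with weight $1$ on the first index and $-1$ on the second index of each reversed block.

Take $I$ to be the set of these second indices, and $\mu=\kappa=z=0$. Then $\Phi=n$. By Proposition 3.3(a), the contribution lies in negative degrees if $n>0$, and in degrees at most $0$ if $n=0$. Part (b) of that proposition gives the surjection. $\square$

Let $\tau:X^{G_0}\to X^G$ be the composite of this surjection, the map induced by $\mathbb K_*\to K$, and $\operatorname{tr}$. For a polynomial module $M$, let $\xi_iM$ be its part of degree zero in block $i$.

**Proposition 4.5.** *Let $f:\Gamma\to\Sigma$ be a $G$-map vanishing on $\xi_s\Gamma$. Then $f$ lies in the image of $\tau$ for $X=\Sigma\otimes\Gamma^*$.*

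*Proof.* The weights of $\operatorname{Im}f$ are stable under permutations of the two-letter blocks. Hence $f$ vanishes on every $\xi_i\Gamma$.

Let $\mathcal U$ be the algebra of the radical of $Q$. We compute its cohomology with coefficients in $X$ by the Hochschild complex, with terms $\operatorname{Hom}_K(\Gamma\otimes\mathcal U_+^{\otimes k},\Sigma)$. Let $\mathcal C$ be the part of total degree zero in every block. This is a bounded complex of $L$-modules, and $f$ is an invariant cocycle in $\mathcal C^0$.

As an $L$-module, $\mathcal C$ is a sum of tensor products of factors of two kinds, all of positive degree:

- modules $S^k_\epsilon(V_i)$ and $S^k_\epsilon(V_i^*)$ for a single block $i$;
- homogeneous components of the matrix algebra with row block $i$ and a later column block $j$.

Let $\Pi$ be the sum of those products in which each of the blocks $1,\dots,s$ occurs. Then $f\in\Pi^0$.

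*We claim that $\Pi$ is a subcomplex.* The algebra $\mathcal U$ is an iterated smash product of algebras $\mathcal U_j$, one for each column block. The product of the $\mathcal U_j$ with $j\ne i$ is a subalgebra, nonnegatively graded by degree in block $i$. Its degree-zero part $\mathcal U'$ is a subalgebra, spanned by the monomials not involving block $i$.

Restriction to $\xi_i\Gamma\otimes(\mathcal U'_+)^{\otimes k}$, followed by projection to $\xi_i\Sigma$, is therefore a chain map. The intersection of the kernels of these maps is $\Pi$, which proves the claim.

*We claim that each $x_i$ acts nilpotently on $\Pi$.* Consider one of its tensor products. Block $i$ occurs and has total degree zero, so it cannot occur only as a column block. Choose a factor $Z_i$ in which it occurs alone or as the row block. Each weight space of $Z_i$ for the later blocks is filtered by Kac modules for block $i$.

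By descending induction and the tensor identity, $Z_i\otimes\dots\otimes Z_s$ is filtered by outer tensor products of Kac modules for the blocks $i,\dots,s$. Taking $i=1$, the claim follows from Remark 4.2(iii).

Choose $k$ such that every $x_i^k$ acts as zero on $\Pi$. Let $\mathbb K_*^{(k)}$ be the tensor product of the fibres of the $x_i^k$. The map $\Pi\otimes\mathbb K_*^{(k)}\to\Pi$ splits, so $f$ lifts to a class $\tilde f\in H^0(Q,X\otimes\mathbb K_*^{(k)})$.

The cone of the natural map $\mathbb K_*\to\mathbb K_*^{(k)}$ is built from shifts $\mathbb K_*[2j]$ with $j\ge1$. By Lemma 4.4, $\zeta\tilde f$ therefore comes from $H^D(Q,X\otimes\omega_Q\otimes\mathbb K_*)$, and hence from $X^{G_0}$. Since $\operatorname{tr}(\zeta f)=f$, the result follows. $\square$

## 5. The First Fundamental Theorem for $\mathcal O_q(GL_{r|s})$-coinvariants

**Theorem 5.1.** *Let $w$ have $r$ zeros and $s$ ones, and suppose $e>r+s$. Then, for all words $\mathbf m$ and $\mathbf n$,*
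$$\bigl(\mathcal O_q(M_{\mathbf m,w})\otimes\mathcal O_q(M_{w,\mathbf n})\bigr)^{\operatorname{co}\mathcal O_q(GL_w)}=\operatorname{Im}\theta_q^*.$$
*In particular, $\mathcal H_d\to\operatorname{End}_{G_w}(V^{\otimes d})$ is surjective for every $d$.*

*Proof.* We verify the condition of Lemma 1.1. If $e=\infty$, then $\mathcal H_d$ is semisimple, and the condition follows from the double centralizer theorem. Assume $e<\infty$. Exchanging zeros and ones amounts to replacing $q$ by $-q^{-1}$, so we may assume $r\ge s$. By Lemma 1.4, we may take $w=0^{r-s}(01)^s$.

We induct on $s$. For $s=0$, use Proposition 2.3(a) and Theorem 0.1. Let $s\ge1$, and let $f:\Gamma\to\Sigma$ be a $G$-map. The modules $\xi_s\Gamma$ and $\xi_s\Sigma$ are the corresponding modules for the word with its last block deleted. By induction, the restriction of $f$ to $\xi_s\Gamma$ comes from some $h\in\mathcal H_d$.

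Subtract the map given by $h$. By Proposition 4.5, the difference lies in the image of $\tau$. Transporting to the standard word, Proposition 2.3(b) shows that it comes from $\mathcal H_d$. $\square$

**Corollary 5.2.** *If $e>r+s$, each graded component of the algebra of coinvariants has the same dimension as for $K=\mathbb Q$ and $q=1$.*

*Proof.* The matrix algebras are specializations of free modules over $\mathbb Z[v^{\pm1},(1+v^2)^{-1}]$. By Remark 1.3(iii), the coinvariants form the kernel of a map between such modules, so their dimension can only rise under specialization. The rank of $\theta_q^*$ can only fall. By Theorem 5.1 the two numbers are equal, so both have their generic value. $\square$

## 6. The case $e\le r+s$

For $q=1$, the next theorem is due to Coulembier, Etingof, Kleshchev and Ostrik [3]. We follow their idea of deducing non-surjectivity from non-injectivity.

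**Theorem 6.1.** *Suppose $rs\ne0$ and $e\le r+s$. Then $\mathcal H_d\to\operatorname{End}_G(V^{\otimes d})$ fails to be surjective for some $d\le rs+r+s$. So the coinvariants strictly contain $\operatorname{Im}\theta_q^*$ whenever $\mathbf m$ and $\mathbf n$ have length at least $rs+r+s$.*

*Proof.* For $d\le rs+r+s$, the action of $\mathcal H_d$ is generically faithful [2]. By semicontinuity, $\dim\operatorname{End}_G(V^{\otimes d})\ge d!$. It is thus enough to find such a $d$ for which the action is not faithful.

The module $V^{\otimes d}$ is a sum of left ideals $\mathcal H_dm$. Here $m$ is a product of antisymmetrizers on $s$ consecutive intervals of strands, followed by symmetrizers on $r$ further intervals; the intervals may be empty.

If the action is faithful, the projective cover of each simple module $D$ is a summand of some $\mathcal H_dm$, because $\mathcal H_d$ is self-injective. Being injective, it then splits off from $\mathcal H_d$, which forces $mD\ne0$. So it suffices to find a nonzero module killed by every $m$.

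If $e\le s+1$, take the trivial module and $d=r(e-1)+s+1$. Then some antisymmetrizer has at least two strands, or some symmetrizer has at least $e$. The case $e\le r+1$ is symmetric.

Otherwise $r\ge2$, and $b=e-r$ satisfies $2\le b\le s$. Put $\lambda=(s+1+b,(s+1)^{r-1})$ and $d=|\lambda|\le rs+r+s$. Order the cells of $\lambda$ as usual, and also regard $(1,j+b)$ as lying directly below $(r,j)$. Horizontally or vertically adjacent cells are covering pairs in this order.

Let $D$ be Wenzl's seminormal module [20], with a basis indexed by the linear extensions of this order. Its formulas invert only quantum integers less than $e$, so it is defined over $K$. The generator $R_k$ acts on a basis vector as $q_0$ if $k,k+1$ are horizontally adjacent, and as $q_1$ if they are vertically adjacent. Otherwise it acts on the span of that vector and the vector with $k,k+1$ exchanged, with nonzero off-diagonal entries.

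Suppose $0\ne v\in mD$. The support of $v$ is closed under the permitted exchanges within each interval. Hence, in a tableau of the support, no antisymmetrized interval contains two horizontally adjacent cells, and no symmetrized interval contains two vertically adjacent cells.

The first fact shows that $(1,s+1)$ lies in a symmetrized interval. The $r+1$ cells
$$(1,s+1),\ (2,s+1),\ \dots,\ (r,s+1),\ (1,s+1+b)$$
then lie in $r$ symmetrized intervals, contradicting the second fact. $\square$

One might hope that, below the bound, the coinvariants at least keep the dimension given by Corollary 5.2. They do not.

**Proposition 6.2.** *Let $q=1$ and $r=s=2$. The algebra $\operatorname{End}_G(V^{\otimes7})$ has dimension $7!$ in characteristic zero, and dimension at least $7!+2$ in characteristic $3$.*

*Proof.* The first statement follows from [2]. In characteristic $3$, put $M=V^{\otimes7}$ and $\mathcal S=\operatorname{End}_{S_7}(M)$. Let $P_+$ and $P_-$ be the projective covers of the trivial and sign modules. Neither is a summand of $M$, by the first case in the proof of Theorem 6.1.

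The decomposition matrix of $S_7$ [11] gives $\dim\operatorname{Hom}(P_+,P_-)=2$. We shall show that
$$\dim\operatorname{Hom}_{\mathcal S}\bigl(\operatorname{Hom}(M,P_+),\operatorname{Hom}(M,P_-)\bigr)\ge3,\tag3$$
and likewise with the signs exchanged. Decompose $\operatorname{End}_G(M)$ by primitive idempotents of $KS_7$, lifted to characteristic zero. By semicontinuity, each component has dimension at least the corresponding Cartan number. So (3) will prove the proposition.

Let $D$ be one of the three simple modules $D^{(5,2)}$, $D^{(5,2)}\otimes\mathrm{sgn}$ and $S^{(4,1^3)}$, of dimensions $13,13,20$. Tensoring with the sign permutes them. We need three properties of $D$.

(i) $\operatorname{Ext}^1(K,D)\ne0$. For the first two modules, use the indecomposable modules $S^{(5,2)}$ and $S^{(4,3)}$, each of length two. The third is the principal block component of $\Lambda^3K^7$, and Shapiro's lemma gives $H^1(S_7,D)=H^1(S_3,\mathrm{sgn})\ne0$.

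(ii) A $3$-cycle has no Jordan block of size two on $D$. For $\Lambda^3K^7$ this is clear. The module $D^{(5,2)}$ is a summand of the quotient, by the constants, of the sum-zero submodule of the permutation module on pairs. Since a $3$-cycle fixes at least two pairs, this quotient is a permutation module for it.

(iii) The projective cover $P_D$ is a summand of $M$. As $A_7$ acts nontrivially on $D$, three disjoint transpositions have a common eigenvector in $D$ whose eigenvalues are not all equal. The module induced from the resulting character is projective and is a weight space of $M$.

By (iii), the maps $M\to D$ which factor through $P_D$ form a simple $\mathcal S$-module $L_D$. The three modules $L_D$ are pairwise non-isomorphic.

Put $\Omega=\operatorname{rad}P_+$. By (i), there is a surjection $\Omega\to D$. It induces a map
$$\operatorname{Hom}(M,P_+)=\operatorname{Hom}(M,\Omega)\to\operatorname{Hom}(M,D),$$
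whose image contains $L_D$. We claim that the image equals $L_D$.

Consider a weight space of $M$, induced from a character $\chi$ of a Young subgroup $Y$. The stable maps $\chi\to\Omega$ over $Y$ form the group $\hat H^{-1}(Y,\chi)$. This vanishes unless $\chi$ is trivial and $Y$ contains a $3$-cycle.

In the remaining case, suppose a composite $K\to\Omega\to D$ is stably nonzero. Tate duality gives a map $D\to\Omega$ over $Y$ whose composite with $\Omega\to D$ is stably nonzero. Since the stable endomorphism ring of $\Omega$ is $K$, this makes $\Omega$ a stable summand of $D|_Y$, contradicting (ii). The claim follows.

Thus each $L_D$ is a quotient of $\operatorname{Hom}(M,P_+)$. Since $M\otimes\mathrm{sgn}\cong M$, each is also a quotient of $\operatorname{Hom}(M,P_-)$. The invariant form on $M$ defines a duality on $\mathcal S$-modules which fixes all these modules. So each $L_D$ also embeds in both. This gives three independent maps in each direction, proving (3). $\square$
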